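\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\frH{\mathfrak{H}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title{A short proof of the weighted $L_p$-theory for second-order
elliptic and parabolic systems on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of K.-H. Kim and K. Lee on the unique
solvability of second-order parabolic and elliptic systems in weighted Sobolev
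spaces on a half space. The boundary is handled by the energy inequality, the
Fourier transform and Hardy's inequality, with no sharp or maximal functions
and no $L_p$-theory of boundary value problems. The proof covers the whole range
$d-1<\theta<d-1+p$ under the Legendre--Hadamard condition. For $p<2$ we also
correct the space of initial data, which is too large in the original statement.
\end{abstract}

\section{Introduction}

Our subject is the Dirichlet problem on the half space $\bR^d_+$ for the
elliptic system
\begin{equation}\label{ell}
A^{ij}u_{x^ix^j}=f
\end{equation}
and for the parabolic system
\begin{equation}\label{par}
u_t=A^{ij}(t)u_{x^ix^j}+f,\qquad u(0)=u_0 .
\end{equation}
Here $u$ and $f$ take values in $\bR^{d_1}$, and the $A^{ij}$ are
$d_1\times d_1$ matrices, in (\ref{par}) only measurable in $t$. We work in the
weighted spaces of Krylov \cite{Kr}. They come from the theory of stochastic
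equations, where derivatives of solutions blow up at the boundary. For $u_0=0$
the model estimate is
\begin{equation}\label{model}
\iint\big(|u/x^1|^p+|u_x|^p+|x^1u_{xx}|^p\big)(x^1)^{\theta-d}\,dxdt
\le N\iint|x^1f|^p(x^1)^{\theta-d}\,dxdt .
\end{equation}

For the heat equation the optimal range for solvability is $d-1<\theta<d-1+p$
(see \cite{Kr}). Systems were treated, in a part of this range, by Kim and Lee
\cite[Theorems 3.10 and 3.13]{KL}. They develop Fefferman--Stein,
Hardy--Littlewood and Poincar\'e inequalities for weighted measures and then
estimate the sharp function of $u_{xx}$. As reported in \cite{KKL}, the journal
version \cite{KL16} assumes in addition that $A^{1j}=0$ for $j\ge2$. D. Kim,
K.-H. Kim and K. Lee \cite{KKL} removed both restrictions, following the
treatment of single equations in \cite{DK15}. Theirs is the simplest earlier
proof that we know. It starts from the unweighted $L_p$-theory of systems on a
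half space \cite{DK11}, derives mean oscillation estimates for $u_x$, and applies
the Fefferman--Stein and Hardy--Littlewood theorems with Muckenhoupt weights. It
also allows coefficients with small mean oscillation in $x$, which we do not
consider.

The proof given here needs none of these three steps. By a standard localization,
the difficulty in (\ref{model}) lies in the first term on the left, and this term
involves no singular integral. Let $\Phi(r)$ and $F(r)$ be the $L_p$-norms of $u$
and $f$ over the hyperplane $x^1=r$ in space-time. We show that
\begin{equation}\label{key}
\Phi(r)\le N\int_0^\infty (r\wedge\rho)F(\rho)\,d\rho .
\end{equation}
Thus the system is dominated by the equation $-\Phi''=F$ on a half line, whose
Green function is $r\wedge\rho$. Hardy's inequality then gives all $p$ and
$\theta$ at once. Inequality (\ref{key}) follows from one estimate for
$L_2$-solutions, Lemma \ref{decay}. Besides basic facts on function spaces, we
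quote only Lions' theorem on weak solutions and the classical $L_p$-estimate on
the \emph{entire} space, which \cite{KL} and \cite{KKL} also quote. No
$L_p$-estimate on a half space is assumed, even for the heat equation.

The devices that we combine are known. For single equations, a stronger form of
our Lemma \ref{kernel} is due to Kozlov and Nazarov \cite[Section 3]{KN}, who used
it for weighted estimates. Their proof begins with the maximum principle, which
systems lack. Reflecting a solution after moving the mixed derivatives to the
right-hand side is done in \cite{KN} and \cite{DK11}. The use of exponential
weights and duality is Davies' method \cite{Da}. Cho, Dong and Kim \cite{CDK}
obtained Green's matrix bounds for systems, assuming local boundedness and
H\"older estimates up to the boundary. The localization is Krylov's \cite{Kr}, and
it was combined with a Green function estimate of $u$ itself, for single equations
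on cones, in \cite{KLS}. Our contribution is the observation that for systems the
required bound has a direct $L_2$ proof, and that through (\ref{key}) it gives the
whole theorem.

One point of \cite[Theorem 3.10]{KL} has to be corrected. If $p<2$, some of the
initial data allowed there are not the initial value of any function in the
solution space. For such $p$ we use the exact trace space, a weighted Besov space
as in \cite{Seo}; see Remark \ref{counter}.

Section \ref{sec tools} contains two inequalities on a half line. The spaces and
the results, Theorems \ref{main} and \ref{main ell}, are presented in Section
\ref{sec result}. Section \ref{sec prelim} deals with $L_2$-solutions, Section
\ref{sec main} establishes (\ref{key}), and Section \ref{sec proof} completes the
proofs.

We write $x=(x^1,x')\in\bR\times\bR^{d-1}$, $\bR^d_+=\{x^1>0\}$,
$D_iu=u_{x^i}$ and $a\wedge b=\min\{a,b\}$. If $d=1$, the variable $x'$ is absent.
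Repeated indices $i,j$ are summed from $1$ to $d$, a star denotes the transpose or
the adjoint, and $M^\alpha$ is multiplication by $(x^1)^\alpha$. The target space
$\bR^{d_1}$ is omitted from the notation. Constants $N$ may change from line to
line. They depend at most on $d,d_1,\delta,K,p,\theta,\gamma$, and never on $T$.

\section{Two inequalities on a half line}\label{sec tools}

For $r,\rho,\sigma>0$ put
$$
m(r)=\frac{r}{1+r},\qquad
k_\sigma(r,\rho)=m(r/\sigma)\,m(\rho/\sigma)\,e^{-|r-\rho|/\sigma}.
$$

\begin{lemma}\label{green}
We have $\int_0^\infty k_\sigma(r,\rho)\,d\sigma\le r\wedge\rho$.
\end{lemma}

\begin{proof}
If $0<a\le b$, then $1+b\le(1+a)e^{b-a}$, and so
$m(a)m(b)e^{a-b}\le ab(1+b)^{-2}$. For $r\le\rho$ this says that
$k_\sigma(r,\rho)\le r\rho(\sigma+\rho)^{-2}$, and the integral of the right-hand
side is $r$. The case $\rho\le r$ is symmetric.
\end{proof}

\begin{lemma}[Hardy]\label{hardy}
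Let $p\in(1,\infty)$ and $\beta:=(\theta-d+1)/p\in(0,1)$. Let $F\ge0$ be
measurable and $G(r)=\int_0^\infty(r\wedge\rho)F(\rho)\,d\rho$. Then, in the norm
of $L_p(\bR_+,r^{\theta-d}dr)$,
$$
\|r^{-1}G\|\le\frac1{\beta(1-\beta)}\|rF\| .
$$
\end{lemma}

\begin{proof}
With $h(r)=rF(r)$ we have $r^{-1}G(r)=\int_0^\infty(1\wedge s)h(sr)\,ds/s$ and
$\|h(s\,\cdot)\|=s^{-\beta}\|h\|$. Apply Minkowski's inequality and note that
$\int_0^\infty(1\wedge s)s^{-1-\beta}ds=\beta^{-1}(1-\beta)^{-1}$.
\end{proof}

\section{Weighted Sobolev spaces and the solvability of systems}
\label{sec result}

Let $p\in(1,\infty)$ and $\gamma,\theta\in\bR$. By
$H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p$ and $B^\gamma_p=B^\gamma_{pp}$ we denote
the Bessel potential and Besov spaces on $\bR^d$. Fix a nonnegative
$\zeta=\zeta(x^1)\in C_0^\infty(\bR_+)$ with
$\sum_{n\in\bZ}\zeta(e^{-n}x^1)=1$ for $x^1>0$. The space $H^\gamma_{p,\theta}$
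consists of the distributions on $\bR^d_+$ for which
$$
\|u\|^p_{H^\gamma_{p,\theta}}
:=\sum_{n\in\bZ}e^{n\theta}\|\zeta\,u(e^n\cdot)\|^p_{H^\gamma_p}<\infty .
$$
The same formula with $B^\gamma_p$ in place of $H^\gamma_p$ defines
$\mathcal B^\gamma_{p,\theta}$. For $T\in(0,\infty]$ let
$$
\bH^\gamma_p(T)=L_p((0,T),H^\gamma_p),\quad
\bH^\gamma_{p,\theta}(T)=L_p((0,T),H^\gamma_{p,\theta}),\quad
\bL_{p,\theta}(T)=\bH^0_{p,\theta}(T).
$$
The next two lemmas list the standard facts that we need.

\begin{lemma}[\cite{Kr}]\label{spaces}
(i) $H^\gamma_{p,\theta}$ is a Banach space in which $C_0^\infty(\bR^d_+)$ is
dense. It is continuously embedded in $H^\nu_{p,\theta}$ for $\nu\le\gamma$. If
$\gamma$ is a nonnegative integer, then
$$
\|u\|^p_{H^\gamma_{p,\theta}}\sim\sum_{|\alpha|\le\gamma}
\int_{\bR^d_+}|(x^1)^{|\alpha|}D^\alpha u|^p(x^1)^{\theta-d}dx .
$$

(ii) For each $\eta=\eta(x^1)\in C_0^\infty(\bR_+)$,
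$$
\sum_ne^{n\theta}\|\eta\,u(e^n\cdot)\|^p_{H^\gamma_p}
\le N_\eta\|u\|^p_{H^\gamma_{p,\theta}}.
$$
In particular, the choice of $\zeta$ does not affect the space.

(iii) $\|M^\alpha u\|_{H^\gamma_{p,\theta}}\sim\|u\|_{H^\gamma_{p,\theta+\alpha p}}$
for $\alpha\in\bR$, and $D_i:H^{\gamma+1}_{p,\theta}\to H^\gamma_{p,\theta+p}$ is
bounded.
\end{lemma}

\begin{lemma}[{\cite[Sections 1.8, 2.3, 2.4]{Tr}}]\label{trace}
(i) Let $W$ be the space with the norm given by
$\|w\|_W^p=\|w\|^p_{\bH^{\gamma+2}_p(\infty)}+\|w_t\|^p_{\bH^\gamma_p(\infty)}$.
Then $w\mapsto w(0)$ is a bounded map of $W$ onto $B^{\gamma+2-2/p}_p$.

(ii) There are continuous embeddings $H^\gamma_p\subset B^\gamma_p$ for $p\ge2$
and $B^\gamma_p\subset H^\gamma_p$ for $p\le2$.
\end{lemma}

As in \cite{KL}, let
$U^{\gamma+2}_{p,\theta}=M^{1-2/p}H^{\gamma+2-2/p}_{p,\theta}
=H^{\gamma+2-2/p}_{p,\theta+2-p}$. Our initial data are taken from
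$$
\tilde U^{\gamma+2}_{p,\theta}:=U^{\gamma+2}_{p,\theta}\quad\text{if }p\ge2,
\qquad
\tilde U^{\gamma+2}_{p,\theta}:=\mathcal B^{\gamma+2-2/p}_{p,\theta+2-p}
\quad\text{if }p<2 .
$$
By Lemma \ref{trace}(ii), for every $p$ this space is continuously embedded in
both $U^{\gamma+2}_{p,\theta}$ and $\mathcal B^{\gamma+2-2/p}_{p,\theta+2-p}$.

\begin{definition}
The space $\frH^{\gamma+2}_{p,\theta}(T)$ consists of those
$u\in M\bH^{\gamma+2}_{p,\theta}(T)$ for which there are
$u(0)\in U^{\gamma+2}_{p,\theta}$ and $u_t\in M^{-1}\bH^\gamma_{p,\theta}(T)$
such that $u(t)=u(0)+\int_0^tu_t(s)\,ds$ for $t\in(0,T)$, as distributions on
$\bR^d_+$. It is a Banach space under the norm
$$
\|u\|_{\frH^{\gamma+2}_{p,\theta}(T)}
=\|M^{-1}u\|_{\bH^{\gamma+2}_{p,\theta}(T)}
+\|Mu_t\|_{\bH^\gamma_{p,\theta}(T)}+\|u(0)\|_{U^{\gamma+2}_{p,\theta}} .
$$
An element $u$ solves (\ref{par}) if $u(0)=u_0$ and
$u_t=A^{ij}u_{x^ix^j}+f$ in $M^{-1}\bH^\gamma_{p,\theta}(T)$.
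\end{definition}

\begin{assumption}\label{ass}
The real matrices $A^{ij}(t)$ are measurable in $t$, and for some $\delta,K>0$
$$
|A^{ij}(t)|\le K,\qquad
\xi^i\xi^j\,z^*A^{ij}(t)z\ge\delta|\xi|^2|z|^2
\qquad(\xi\in\bR^d,\ z\in\bR^{d_1}).
$$
\end{assumption}

This assumption is in force from now on, and we may suppose that the coefficients
are given for all $t\in\bR$. It is the Legendre--Hadamard condition, that is, the
Legendre condition of \cite{KL} restricted to matrices of rank one. Separating
real and imaginary parts, we get
\begin{equation}\label{LH}
\operatorname{Re}\big(\xi^i\xi^j\,\bar z^{\,*}A^{ij}(t)z\big)
\ge\delta|\xi|^2|z|^2\qquad(\xi\in\bR^d,\ z\in\mathbb C^{d_1}).
\end{equation}
Here are the results. Both are proved in Section \ref{sec proof}.

\begin{theorem}\label{main}
Let $p\in(1,\infty)$, $\gamma\ge0$, $d-1<\theta<d-1+p$ and $T\in(0,\infty]$.
Given $f\in M^{-1}\bH^\gamma_{p,\theta}(T)$ and
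$u_0\in\tilde U^{\gamma+2}_{p,\theta}$, there is exactly one solution
$u\in\frH^{\gamma+2}_{p,\theta}(T)$ of (\ref{par}). It satisfies
$$
\|u\|_{\frH^{\gamma+2}_{p,\theta}(T)}\le
N\big(\|Mf\|_{\bH^\gamma_{p,\theta}(T)}
+\|u_0\|_{\tilde U^{\gamma+2}_{p,\theta}}\big),
\qquad N=N(d,d_1,\gamma,p,\theta,\delta,K).
$$
\end{theorem}

\begin{theorem}\label{main ell}
Let $p,\gamma,\theta$ be as in Theorem \ref{main}, and let the $A^{ij}$ be
constant. Given $f\in M^{-1}H^\gamma_{p,\theta}$, there is exactly one solution
$u\in MH^{\gamma+2}_{p,\theta}$ of (\ref{ell}). It satisfies
$\|M^{-1}u\|_{H^{\gamma+2}_{p,\theta}}\le N\|Mf\|_{H^\gamma_{p,\theta}}$.
\end{theorem}

\begin{remark}
The range in \cite{KL} is $(d+1-p,d-1+p)$ for $p\le2$ and $(d-1,d+1)$ for $p>2$.
Both intervals lie in $(d-1,d-1+p)$, which is the range of \cite{KKL}.
\end{remark}

\begin{remark}\label{counter}
For $p<2$, Theorem \ref{main} is false with $U$ in place of $\tilde U$, even for
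the heat equation. To see this, put $s=\gamma+2-2/p$, take a nonzero
$\chi\in C_0^\infty(\bR^d_+)$, and consider the classical lacunary series
$$
u_0(x)=\sum_{k\ge1}k^{-1/p}2^{-ks}\cos(2^kx^1)\chi(x).
$$
Choose Littlewood--Paley projections $P_k$ whose symbols equal $1$ for
$0.9\le2^{-k}|\xi|\le1.1$. Since $\hat\chi$ is a Schwartz function, $P_ku_0$
differs from the $k$th term of the series by $O(2^{-kn})$ in $L_p$, for every $n$.
As $\sum k^{-2/p}<\infty$, we get $(\sum_k2^{2ks}|P_ku_0|^2)^{1/2}\in L_p$. As
$\sum k^{-1}=\infty$, we get $\sum_k2^{ksp}\|P_ku_0\|_{L_p}^p=\infty$. Thus
$u_0\in H^s_p\setminus B^s_p$, and $u_0\in U^{\gamma+2}_{p,\theta}$ because its
support is compact. If $u_0$ were the initial value of some
$u\in\frH^{\gamma+2}_{p,\theta}(T)$, then cutting $u$ off in $t$ and $x^1$ would
give an element of $W$ with trace $u_0$. This contradicts Lemma \ref{trace}(i).

No solvable case is lost. If $u_0=w(0)$ for some
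$w\in\frH^{\gamma+2}_{p,\theta}(T)$, then Theorem \ref{main}, applied to $u-w$,
shows that (\ref{par}) is uniquely solvable. For $T=\infty$ these $u_0$ are
precisely the elements of $\tilde U^{\gamma+2}_{p,\theta}$, by Lemma
\ref{trace}(i) and identity (\ref{W sum}) below.
\end{remark}

\section{Preliminary estimates: decay of weak solutions at the boundary}
\label{sec prelim}

In this section and the next, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the
inner product of $L_2=L_2(\bR^d_+)$, and $V$ is the closure of
$C_0^\infty(\bR^d_+)$ in the norm $\|v\|_V=(\|v\|^2+\|v_x\|^2)^{1/2}$. For a
measurable vector field $b=b(x)$ with $|b^i|\le1$, define
$$
a_b(t;v,w)=\big(A^{ij}(t)(D_j-b^j)v,\,(D_i+b^i)w\big),\qquad v,w\in V .
$$
Extension by zero, Plancherel's theorem and (\ref{LH}) give
$a_0(t;v,v)\ge\delta\|v_x\|^2$. Hence
\begin{equation}\label{garding}
a_b(t;v,v)\ge\tfrac\delta2\|v\|_V^2-N\|v\|^2 .
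\end{equation}
By Lions' theorem \cite[Chapter 3]{LM}, for $s\in\bR$ and $\phi\in L_2$ there is a
unique $v\in C([s,\infty),L_2)\cap L_{2,loc}([s,\infty),V)$ with $v(s)=\phi$ and
\begin{equation}\label{weak}
\frac d{dt}(v,w)=-a_b(t;v,w)\quad\text{for all }w\in V .
\end{equation}
We write $v(t)=S_b(t,s)\phi$. By uniqueness, $S_b(t,r)S_b(r,s)=S_b(t,s)$. The
product rule for $(\cdot,\cdot)$ holds for functions that lie in $L_2(V)$ and have
time derivative in $L_2(V')$. Together with (\ref{garding}) and Gronwall's lemma,
it gives the energy inequality
\begin{equation}\label{energy}
\|v(t)\|^2+\int_s^t\|v(r)\|_V^2\,dr\le N\|v(s)\|^2,\qquad 0\le t-s\le2 .
\end{equation}

\begin{lemma}\label{algebra}
(i) Let $\check S$ correspond to the coefficients
$\check A^{ij}(t)=A^{ji}(-t)^*$, which also satisfy Assumption \ref{ass}. Then
$S_b(t,s)^*=\check S_{-b}(-s,-t)$.

(ii) If $u\in C_0^\infty((0,\infty)\times\bR^d_+)$ and
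$f=u_t-A^{ij}u_{x^ix^j}$, then
$$
(u(t),\psi)=\int_0^t(S_0(t,s)f(s),\psi)\,ds\quad\text{for all }\psi\in L_2 .
$$

(iii) If $\lambda\in\{-1,1\}^d$ and $\phi\in L_2$ has bounded support, then
$$
e^{\lambda\cdot x}S_0(2,0)\phi=S_\lambda(2,0)(e^{\lambda\cdot x}\phi).
$$
\end{lemma}

\begin{proof}
The function $w(r)=\check S_{-b}(-r,-t)\psi$, $r\le t$, satisfies $w(t)=\psi$ and
$\frac d{dr}(h,w)=a_b(r;h,w)$ for $h\in V$. By the product rule,
$(S_b(r,s)\phi,w(r))$ is constant on $[s,t]$, which is (i). For $b=0$ the same rule
gives $\frac d{dr}(u,w)=(f,w)$, and (ii) follows.

For (iii), let $u(t)=S_0(t,0)\phi$ and $h_k=(\lambda\cdot x)\wedge k$. The function
$e^{h_k}$ is bounded and Lipschitz. Testing the equation for $u$ with $e^{h_k}w$
shows that $e^{h_k}u$ satisfies (\ref{weak}) with $b=\nabla h_k$. By
(\ref{energy}) these functions are bounded in $L_2((0,2),V)$, so their pointwise
limit $e^{\lambda\cdot x}u$ lies in that space. Testing with
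$e^{\lambda\cdot x}w$ shows that it satisfies (\ref{weak}) with $b=\lambda$, for
$w\in C_0^\infty(\bR^d_+)$ and hence for $w\in V$. Uniqueness gives (iii).
\end{proof}

The following lemma is the only boundary regularity that we use.

\begin{lemma}\label{decay}
Let $\lambda\in\{-1,1\}^d$, $s\in\bR$ and $\phi\in L_2$. Then
$S_\lambda(s+1,s)\phi$ is continuous on $\bR^d_+$, and
$$
|S_\lambda(s+1,s)\phi(x)|\le N(d,d_1,\delta,K)\,m(x^1)\|\phi\| .
$$
\end{lemma}

\begin{proof}
After a shift in time, we have to estimate $u(1)$, where
$u(t)=S_\lambda(t,0)\phi$. Let $\Lambda=(1-\Delta_{x'})^{1/2}$, so that
$\|v\|_V^2=\|D_1v\|^2+\|\Lambda v\|^2$. By density we may assume that the Fourier
transform of $\phi$ in $x'$ vanishes for large $|\xi'|$. The coefficients of
$a_\lambda$ do not depend on $x$, so $S_\lambda$ commutes with bounded real even
Fourier multipliers in $x'$. Therefore each function $v=\Lambda^ku$,
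$k=0,1,\dots$, satisfies (\ref{weak}) and (\ref{energy}). In Steps 1 and 2, $v$ is
any of these functions and $0\le s<t\le1$.

\textbf{Step 1.} We estimate the tangential derivatives. Apply (\ref{energy}) to
$\Lambda v$ on $[r,t]$, integrate in $r$, and then apply (\ref{energy}) to $v$:
$$
(t-s)\|\Lambda v(t)\|^2\le N\int_s^t\|\Lambda v(r)\|^2dr\le N\|v(s)\|^2 .
$$
Using this on $d+2$ consecutive equal subintervals of $[0,1/2]$, we obtain
\begin{equation}\label{tangential}
\|\Lambda^{d+2}u(1/2)\|\le N\|\phi\| .
\end{equation}

\textbf{Step 2.} We estimate one normal derivative. Write the system
$v_t=A^{ij}(D_i-\lambda^i)(D_j-\lambda^j)v$ as
$$
v_t=A^{11}(t)D_1^2v+g .
$$
Every second derivative in $g$ involves a tangential direction, so
\begin{equation}\label{g}
\|g(r)\|\le N\|\Lambda v(r)\|_V .
\end{equation}
The odd extensions of $v$ and $g$ in $x^1$ satisfy the same equation on $\bR^d$.
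Indeed, it suffices to take $w=\varphi(x^1,x')-\varphi(-x^1,x')\in V$ in
(\ref{weak}), where $\varphi\in C_0^\infty(\bR^d)$. The Fourier transforms
$\hat v,\hat g$ of these extensions thus satisfy, for almost every $\xi$, the
ordinary differential system
$\hat v_t=-|\xi^1|^2A^{11}(t)\hat v+\hat g$. By (\ref{LH}) we have
$\operatorname{Re}(\bar z^{\,*}A^{11}z)\ge\delta|z|^2$, and therefore
\begin{equation}\label{ode}
|\hat v(t,\xi)|\le e^{-\delta(t-s)|\xi^1|^2}|\hat v(s,\xi)|
+\int_s^te^{-\delta(t-r)|\xi^1|^2}|\hat g(r,\xi)|\,dr .
\end{equation}
The Cauchy--Schwarz inequality in $r$ gives
$$
|\xi^1|^2|\hat v(t,\xi)|^2\le\frac N{t-s}|\hat v(s,\xi)|^2
+N\int_s^t|\hat g(r,\xi)|^2dr .
$$
Integrate in $\xi$, and use (\ref{g}) and then (\ref{energy}) for $\Lambda v$. The
latter also bounds $\|\Lambda v(t)\|$. Hence, for almost every $t\in(s,1)$,
\begin{equation}\label{H1}
\|v(t)\|_V\le N(t-s)^{-1/2}\|\Lambda v(s)\| .
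\end{equation}

\textbf{Step 3.} We insert this bound back into (\ref{ode}). Fix $v=\Lambda^du$.
By (\ref{g}), by (\ref{H1}) for $\Lambda v$, and by (\ref{tangential}),
$$
\|g(r)\|\le N(r-1/2)^{-1/2}\|\phi\|\quad\text{for almost every }r\in(1/2,1).
$$
Also $(1+|\xi^1|)^{7/4}e^{-\delta\tau|\xi^1|^2}\le N\tau^{-7/8}$ for
$0<\tau\le1$. So (\ref{ode}) with $s=1/2$ and $t=1$ yields
$$
\big\|(1+|\xi^1|)^{7/4}\hat v(1)\big\|_{L_2(\bR^d)}
\le N\|\phi\|\Big(1+\int_{1/2}^1(1-r)^{-7/8}(r-1/2)^{-1/2}dr\Big)\le N\|\phi\| .
$$
Here $\hat v=(1+|\xi'|^2)^{d/2}\hat u$, and the function
$(1+|\xi^1|)^{-3/4}(1+|\xi'|^2)^{-d/2}$ belongs to $L_2(\bR^d)$. By the
Cauchy--Schwarz inequality,
$$
\int_{\bR^d}(1+|\xi^1|)|\hat u(1,\xi)|\,d\xi\le N\|\phi\| .
$$
In particular $u(1)$ is continuous. Since $\hat u$ is odd in $\xi^1$, Fourier
inversion gives $|u(1,x)|\le N\int|\sin(x^1\xi^1)|\,|\hat u(1,\xi)|\,d\xi$. It
remains to note that $|\sin(x^1\xi^1)|\le2m(x^1)(1+|\xi^1|)$.
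\end{proof}

\section{Main estimates: reduction to a half line}\label{sec main}

\begin{lemma}\label{kernel}
Let $t\in\bR$ and $\sigma>0$, and let $\phi\in L_2$ have bounded support. Then for
$x\in\bR^d_+$
$$
|S_0(t,t-2\sigma^2)\phi(x)|\le N\sigma^{-d}\int_{\bR^d_+}
k_\sigma(x^1,y^1)\,e^{-|x'-y'|/\sigma}|\phi(y)|\,dy .
$$
\end{lemma}

\begin{proof}
Shifts in time and parabolic dilations preserve Assumption \ref{ass}, so we may
take $\sigma=1$ and $t=2$. Let $\lambda\in\{-1,1\}^d$. By Lemma \ref{algebra}(i),
Lemma \ref{decay} applies to $S_\lambda(1,0)^*$. Thus, for $\psi\in L_2$,
$$
\|S_\lambda(1,0)\psi\|=\sup_{\|h\|\le1}(\psi,S_\lambda(1,0)^*h)
\le N\int m(y^1)|\psi(y)|\,dy .
$$
Now apply Lemma \ref{decay} to $S_\lambda(2,1)$, take
$\psi=e^{\lambda\cdot y}\phi$, and use Lemma \ref{algebra}(iii). We find that
$S_0(2,0)\phi$ is continuous and that, for every $x$ and $\lambda$,
\begin{equation}\label{twisted}
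|S_0(2,0)\phi(x)|\le N\int m(x^1)m(y^1)e^{-\lambda\cdot(x-y)}|\phi(y)|\,dy .
\end{equation}
Fix $x$ and split $\phi$ into its restrictions to the $2^d$ orthants
$$
O_\lambda=\{y:\operatorname{sign}(x^l-y^l)=\lambda^l,\ l=1,\dots,d\}.
$$
On $O_\lambda$ we have $\lambda\cdot(x-y)\ge|x^1-y^1|+|x'-y'|$. Apply
(\ref{twisted}) to each piece with its own $\lambda$ and add the results.
\end{proof}

\begin{theorem}\label{zero order}
Let $p\in(1,\infty)$, $d-1<\theta<d-1+p$ and $T\in(0,\infty]$. If
$u\in C_0^\infty((0,\infty)\times\bR^d_+)$ and $f=u_t-A^{ij}u_{x^ix^j}$, then
$$
\|M^{-1}u\|_{\bL_{p,\theta}(T)}\le N\|Mf\|_{\bL_{p,\theta}(T)} .
$$
\end{theorem}

\begin{proof}
Extend $u$ and $f$ by zero for $t\le0$. Substitute $s=t-2\sigma^2$ in Lemma
\ref{algebra}(ii) and use Lemma \ref{kernel}. Almost everywhere,
$$
|u(t,x)|\le N\int_0^\infty\!\!\int_0^\infty k_\sigma(x^1,\rho)
\int_{\bR^{d-1}}\sigma^{1-d}e^{-|y'|/\sigma}
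|f(t-2\sigma^2,\rho,x'-y')|\,dy'\,d\rho\,d\sigma .
$$
Let $\Phi(r)$ and $F(r)$ be the norms of $u(\cdot,r,\cdot)$ and $f(\cdot,r,\cdot)$
in $L_p((-\infty,T)\times\bR^{d-1})$. The shifts in $t$ and $x'$ above do not
increase this norm, and $\int\sigma^{1-d}e^{-|y'|/\sigma}dy'$ does not depend on
$\sigma$. By Minkowski's inequality and Lemma \ref{green},
$$
\Phi(r)\le N\int_0^\infty\!\!\int_0^\infty k_\sigma(r,\rho)\,d\sigma\,F(\rho)\,d\rho
\le N\int_0^\infty(r\wedge\rho)F(\rho)\,d\rho
$$
for almost every $r$. This is (\ref{key}), and Lemma \ref{hardy} finishes the
proof.
\end{proof}

\begin{remark}
For $\theta=d$, the proof of \cite[Lemma 4.10]{KL} derives such an estimate from
the theory on the entire space alone. It passes from $Mf=MD_if^i$ to $f=D_if^i$
on $\bR^d$, which overlooks distributions supported on $\{x^1=0\}$. For instance,
when $d=1$, a function $f\in C_0^\infty(\bR_+)$ is the derivative of an element of
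$L_p(\bR)$ only if $\int f\,dx=0$. That argument therefore cannot replace Section
\ref{sec prelim}.
\end{remark}

\section{Proof of Theorem \ref{main} and Theorem \ref{main ell}}\label{sec proof}

The remaining arguments are standard, and we include them for completeness. They
use the following estimate on the entire space.

\begin{theorem}\label{entire}
Let $p\in(1,\infty)$, $\nu\in\bR$, $T\in(0,\infty]$ and
$v\in C_0^\infty((0,\infty)\times\bR^d)$. Then
$$
\|v_{xx}\|_{\bH^\nu_p(T)}\le
N(d,d_1,p,\delta,K)\|v_t-A^{ij}v_{x^ix^j}\|_{\bH^\nu_p(T)} .
$$
\end{theorem}

For $\nu=0$ the inequality is known for all
$v\in W^{1,2}_p((-\infty,T)\times\bR^d)$ vanishing for $t<0$. See
\cite[Theorem 1.1]{Lee} and, for Assumption \ref{ass}, \cite[Theorem 2]{DK11}; the
form needed here is the case $\Omega=\bR^d$, $\lambda=0$ of
\cite[Proposition 3.1]{KKL}. For other $\nu$, apply it to $(1-\Delta)^{\nu/2}v$.

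From now on $p,\gamma,\theta$ are as in Theorem \ref{main}. Put
$$
\frH_0(T)=\{u\in\frH^{\gamma+2}_{p,\theta}(T):u(0)=0\},\qquad
Lu=u_t-A^{ij}u_{x^ix^j}.
$$
By Lemma \ref{spaces}(iii), the operator $L$ is bounded from
$\frH^{\gamma+2}_{p,\theta}(T)$ to
$\bH^\gamma_{p,\theta+p}(T)=M^{-1}\bH^\gamma_{p,\theta}(T)$.

\begin{lemma}\label{a priori}
If $T<\infty$ and $u\in\frH_0(T)$, then
$\|u\|_{\frH^{\gamma+2}_{p,\theta}(T)}\le N\|Lu\|_{\bH^\gamma_{p,\theta+p}(T)}$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We reduce to $u\in C_0^\infty((0,\infty)\times\bR^d_+)$. The
multiplications by $\sum_{|n|\le k}\zeta(e^{-n}x^1)$ are uniformly bounded on each
of our weighted spaces. By Lemma \ref{spaces}(i) they converge strongly to the
identity. So we may assume that $u$ is supported in a strip $c\le x^1\le1/c$, where
the weighted and unweighted norms are equivalent. Reflect $u$ evenly about $t=T$
and extend it by zero outside $(0,2T)$; no jump arises because $u(0)=0$. Then shift
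it slightly forward in time, cut it off in $x'$, and mollify.

\textbf{Step 2.} We localize as in \cite{Kr}. Let $f=Lu$, $T_n=e^{-2n}T$,
$u_n(t,x)=u(e^{2n}t,e^nx)$ and $f_n(t,x)=f(e^{2n}t,e^nx)$. With the coefficients
evaluated at $e^{2n}t$, we have on the entire space
$$
(\zeta u_n)_t-A^{ij}(\zeta u_n)_{x^ix^j}
=e^{2n}\zeta f_n-(A^{1j}+A^{j1})D_j(\zeta'u_n)+A^{11}\zeta''u_n .
$$
Since $\|v\|_{H^{\nu+2}_p}\le\|v\|_{H^\nu_p}+\|\Delta v\|_{H^\nu_p}$, Theorem
\ref{entire} gives
$$
\|\zeta u_n\|^p_{\bH^{\nu+2}_p(T_n)}\le
Ne^{2np}\|\zeta f_n\|^p_{\bH^\nu_p(T_n)}
+N\sum_{k=0}^2\|\zeta^{(k)}u_n\|^p_{\bH^{\nu+1}_p(T_n)} .
$$
Multiply by $e^{n(\theta+2-p)}$, sum over $n$, and use Lemma \ref{spaces}(ii):
$$
\|u\|_{\bH^{\nu+2}_{p,\theta-p}(T)}\le
N\|f\|_{\bH^\nu_{p,\theta+p}(T)}+N\|u\|_{\bH^{\nu+1}_{p,\theta-p}(T)} .
$$
Apply this with $\nu=\gamma,\gamma-1,\dots$ until $\nu+1\le0$. The last term is
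then at most $N\|M^{-1}u\|_{\bL_{p,\theta}(T)}$. By Theorem \ref{zero order} and
since $\gamma\ge0$, this is at most $N\|f\|_{\bH^\gamma_{p,\theta+p}(T)}$. Finally,
$u_t=A^{ij}u_{x^ix^j}+f$ is estimated by Lemma \ref{spaces}(iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Uniqueness follows from Lemma \ref{a priori}.

\textbf{Case 1.} Let $u_0=0$ and $T<\infty$. By Lemma \ref{a priori}, it suffices
to show that $L:\frH_0(T)\to\bH^\gamma_{p,\theta+p}(T)$ is onto. The coefficients
$\kappa A^{ij}+(1-\kappa)\delta^{ij}I$, where $\delta^{ij}$ is the Kronecker symbol,
satisfy Assumption \ref{ass} uniformly in $\kappa\in[0,1]$. By the method of
continuity we may therefore take $L=\partial_t-\Delta$. The range of $L$ is closed
by the same lemma, so we need only consider
$f\in C_0^\infty((0,T)\times\bR^d_+)$.

Let $u$ be the heat potential of the odd extension of $f$. It is smooth and odd in
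$x^1$. Hence $u/x^1$ and all derivatives of $u$ are bounded and decrease rapidly in
$x$, uniformly for $t\le T$. Since $\theta-d>-1$, Lemma \ref{spaces}(i) shows that
$u\in\bH^n_{p,\theta-p}(T)$ for every integer $n\ge0$. Thus $u\in\frH_0(T)$ and
$Lu=f$.

\textbf{Case 2.} Let $u_0=0$ and $T=\infty$. The solutions on finite intervals
agree by uniqueness, and the constant in their estimate is independent of the
interval. Together they form the required solution.

\textbf{Case 3.} Let $u_0\in\tilde U^{\gamma+2}_{p,\theta}$ be arbitrary. By Lemma
\ref{trace}(i) and the open mapping theorem, there are $w_n\in W$ with
$w_n(0)=\zeta u_0(e^n\cdot)$ and
$\|w_n\|_W\le N\|\zeta u_0(e^n\cdot)\|_{B^{\gamma+2-2/p}_p}$. Take
$\eta\in C_0^\infty(\bR_+)$ equal to $1$ on the support of $\zeta$, and set
$$
w(t,x)=\sum_n(\eta w_n)(e^{-2n}t,e^{-n}x).
$$
The sum is locally finite and $w(0)=u_0$. A change of the time variable gives, for
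any function $w$,
\begin{equation}\label{W sum}
\|w\|^p_{\bH^{\gamma+2}_{p,\theta-p}(\infty)}
+\|w_t\|^p_{\bH^\gamma_{p,\theta+p}(\infty)}
=\sum_le^{l(\theta+2-p)}\|\zeta\,w(e^{2l}\cdot,e^l\cdot)\|_W^p .
\end{equation}
For our $w$, only indices with $|n-l|\le n_0(\zeta,\eta)$ contribute to the $l$th
term. Fixed dilations and multiplications by $\zeta$ and $\eta$ are bounded on $W$.
So the sum is at most $N\sum_ne^{n(\theta+2-p)}\|w_n\|_W^p$, and
$$
\|w\|_{\frH^{\gamma+2}_{p,\theta}(\infty)}
\le N\|u_0\|_{\tilde U^{\gamma+2}_{p,\theta}} .
$$
The solution is $u=w+v$, where $v\in\frH_0(T)$ solves $Lv=f-Lw$ and is given by
Case 1 or Case 2. The estimates of $w$ and $v$ give that of $u$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main ell}}]
Put $X=H^{\gamma+2}_{p,\theta-p}$ and $Y=H^\gamma_{p,\theta+p}$, and fix a scalar
function $\varphi\in C_0^\infty((0,1))$ with integral $1$. For
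$u\in C_0^\infty(\bR^d_+)$, apply Lemma \ref{a priori} to $\varphi(t/T)u(x)$ and
divide by $T^{1/p}$:
$$
\|u\|_X\le N\|A^{ij}u_{x^ix^j}\|_Y+NT^{-1}\|u\|_Y .
$$
Let $T\to\infty$. By density, $\|u\|_X\le N\|A^{ij}u_{x^ix^j}\|_Y$ for all
$u\in X$. This gives the estimate and uniqueness.

Given $f\in Y$ and $T<\infty$, let $v\in\frH_0(T)$ solve $Lv=-f$. By Theorem
\ref{main} and H\"older's inequality,
$T^{-1}\int_0^T\|v(t)\|_X\,dt\le N\|f\|_Y$. Hence the averages
$u^T=T^{-1}\int_0^T\varphi(t/T)v(t)\,dt$ are bounded in $X$, and
$$
A^{ij}u^T_{x^ix^j}-f=-T^{-2}\int_0^T\varphi'(t/T)v(t)\,dt\to0
\quad\text{in }X\text{ as }T\to\infty .
$$
The space $X$ is reflexive, being isometric to a closed subspace of
$\ell_p(\bZ,H^{\gamma+2}_p)$. So $u^T$ converges weakly in $X$ along some sequence
$T\to\infty$, and the limit solves (\ref{ell}).
\end{proof}

\end{document}
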